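# The Fantechi–Miró-Roig smoothing theorem by the chain rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fantechi and Miró-Roig proved that a flat proper family over a smooth irreducible base has smooth general fibre if one fibre $X$ is a local complete intersection whose sheaf $T^1_X$ is generated by the Kodaira–Spencer classes. We give a short elementary proof, by differentiating the equations of the family at a point of the generic fibre. It uses no derived categories, obstruction theory or generic smoothness theorem. The same computation extends the theorem to singular bases.

## 1. Introduction

Schemes are of finite type over an algebraically closed field $K$ of characteristic $0$. Points are not assumed closed unless we say so. We write "lci" for "local complete intersection".

Let $\pi:Y\to M$ be flat, let $m_0\in M$ be a closed point, and put $X=\pi^{-1}(m_0)$. A tangent vector at $m_0$ gives a first-order deformation of $X$, and hence a section of $T^1_X=\mathcal{E}xt^1(L_X,\mathcal O_X)$. This defines the Kodaira–Spencer map
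$$\kappa:T_{m_0}M\otimes_K\mathcal O_X\longrightarrow T^1_X .$$

**Theorem 1** (Fantechi–Miró-Roig [FM, Theorem 1.2]). *Let $\pi:Y\to M$ be flat and proper, with $M$ irreducible. Suppose that*

1. *$M$ is smooth at $m_0$;*
2. *$X$ is lci;*
3. *$\kappa$ is surjective.*

*Then the open set $U\subset M$ over which $\pi$ is smooth is nonempty. Moreover, $X$ has a geometric smoothing obtained from $\pi$ by base change: there are a smooth irreducible pointed curve $(C,c)$ and a map $(C,c)\to(M,m_0)$ such that $Y\times_MC\to C$ has smooth general fibre.*

The scheme $X$ need not be reduced or projective, and its singularities need not be isolated.

### Previous work

Tziolas [Tz, Theorem 12.5] constructed formal smoothings of proper, reduced, equidimensional lci schemes with $T^1_X$ globally generated and $H^1(T^1_X)=H^2(T_X)=0$. Nobile [N, Theorem 5.7] gave conditions under which a formal smoothing yields a geometric one. For an isolated hypersurface singularity, it is well known that a one-parameter deformation has smooth total space exactly when its Kodaira–Spencer class generates $T^1$; see [Te, §2.3].

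The simplest proof of Theorem 1 that I know in the literature is the original one. It has four stages:

- Openness of the lci locus reduces to the case where $\pi$ is an lci morphism.
- The dual of the transitivity triangle of cotangent complexes, with base change for $T^1_\pi$, gives $T^1_Y=0$ near $X$.
- Obstruction theory then shows that $Y$ is smooth near $X$.
- The generic smoothness theorem finishes the proof.

### What is new

The proof in §3 uses none of these four tools. Written in local equations, hypothesis (3) says that the derivatives of the equations in the fibre and base directions together have full rank. At a point of the generic fibre, the chain rule expresses the base derivatives as combinations of the fibre derivatives. So the fibre derivatives alone have full rank, and $\pi$ is smooth at that point.

Differentiating equations along a moving point is Bertini's classical method for variable singular points of linear systems; see Kleiman [K, §§3–4]. The contribution here is that this method proves Theorem 1 directly and in full.

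In §4 we recover the version for stacks and the dimension bound of [FM]. We also remove the assumption that $M$ is smooth at $m_0$, replacing $T_{m_0}M$ by a limit of tangent spaces (Theorem 5). In that setting the total space can be singular. Nothing in §4 is needed for Theorem 1.

## 2. Prerequisites

Besides Nakayama's lemma, we use three textbook facts. Write $y=(y_1,\dots,y_n)$ and $\partial_j=\partial/\partial y_j$. If $F$ is a polynomial, or a vector of polynomials, then $F^D$ denotes the result of applying a derivation $D$ to its coefficients.

**(A) $T^1$ in coordinates** ([H, §§2, 3, 5]; see [I, III.1.2] for agreement with the definition by $L_X$). On an affine open set $\operatorname{Spec}K[y]/I$ of $X$, the sheaf $T^1_X$ is the quotient of $\mathcal Hom(I/I^2,\mathcal O_X)$ by the submodule generated by $\partial_1,\dots,\partial_n$. The class of a first-order deformation is represented by the homomorphism sending $f$ to $g$ whenever $f+\varepsilon g$ lies in the deformed ideal. The sign convention is immaterial.

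If $X$ is lci at a closed point $x$, then $I_x$ is generated by a regular sequence $f=(f_1,\dots,f_r)$ of elements of $I$. This sequence is a basis of $(I/I^2)_x$. Hence the fibre of $T^1_X$ at $x$ is
$$K^r\big/\langle \partial_1f(x),\dots,\partial_nf(x)\rangle ,$$
and the deformation with equations $f+\varepsilon g$ has class $g(x)$ in this quotient.

**(B) The Jacobian definition of smoothness** [BLR, §2.2]. The map $\operatorname{Spec}R[y]/J\to\operatorname{Spec}R$ is smooth at a point $z$ if $J_z$ is generated by $r$ polynomials $F_1,\dots,F_r$ such that the matrix $(\partial_jF_i(z))$ has rank $r$.

**(C) Derivations extend.** If $L/k$ is a finitely generated extension of fields of characteristic $0$, then every derivation $D:k\to L$ extends to a derivation $L\to L$.

Indeed, adjoin generators $a$ one at a time. If $a$ is transcendental, put $Da=0$. If $a$ has minimal polynomial $p$, put $Da=-p^D(a)/p'(a)$. This is possible because $p'(a)\ne0$, and it makes the rule $q(a)\mapsto q^D(a)+q'(a)Da$ well defined.

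## 3. The proof

**Lemma 2.** *Let $\pi:Y\to M$ be flat, with $M$ irreducible and smooth at $m_0$. Let $x\in X$ be a closed point at which $X$ is lci and $\kappa$ is surjective. Then $\pi$ is smooth at every point $z$ of the generic fibre whose closure in $Y$ contains $x$.*

*Proof.* Shrink $M$ to $\operatorname{Spec}R$, where $R$ is a domain and $\Omega_{R/K}$ is free. Let $\mathfrak m\subset R$ be the ideal of $m_0$. Choose an affine neighbourhood $\operatorname{Spec}R[y]/J$ of $x$ in $Y$. It contains $z$. Let $L$ be the residue field of $z$, and let $a\in L^n$ be the coordinates of $z$. Since $z$ is in the generic fibre, $L$ is a finitely generated extension of $k=\operatorname{Frac}R$.

*Step 1: choose equations.* By flatness, $J/\mathfrak mJ$ is the ideal $I\subset K[y]$ of $X$. Choose $f=(f_1,\dots,f_r)$ as in (A), and lift it to a vector $F=(F_1,\dots,F_r)$ of elements of $J$. By Nakayama's lemma the $F_i$ generate $J_x$. Hence they generate its localization $J_z$.

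*Step 2: read the hypothesis.* Since $\Omega_{R/K}$ is free, every tangent vector at $m_0$ is the reduction modulo $\mathfrak m$ of a $K$-derivation $D:R\to R$. The corresponding first-order deformation has equations $f+\varepsilon\,(F^D\bmod\mathfrak m)$. By (A), surjectivity of $\kappa$ at $x$ says that the values at $x$ of the vectors
$$\partial_1F,\ \dots,\ \partial_nF,\qquad F^D\quad(D\in\operatorname{Der}_K(R,R)) \tag{$*$}$$
span $K^r$. So some $r$ of these vectors have a determinant that is nonzero at $x$. It is then nonzero at $z$, because $x\in\overline{\{z\}}$. Thus the values of $(*)$ at $z$ span $L^r$.

*Step 3: differentiate.* Each $D$ extends to $k$ by the quotient rule, and then to $L$ by (C). Applying it to the identity $F(a)=0$ gives
$$F^D(a)=-\sum_{j=1}^n (Da_j)\,\partial_jF(a).$$
Hence the vectors $\partial_jF(a)$ alone span $L^r$. By (B), $\pi$ is smooth at $z$. ∎

*Proof of Theorem 1.* Let $\Sigma\subset Y$ be the closed set where $\pi$ is not smooth. Since $\pi$ is proper, $U=M\setminus\pi(\Sigma)$ is open. Let $z$ be any point over the generic point $\eta$ of $M$. The set $\pi(\overline{\{z\}})$ is closed and contains $\eta$, so it contains $m_0$. Thus $\overline{\{z\}}$ contains a closed point of $X$, and Lemma 2 gives $z\notin\Sigma$. Therefore $\eta\in U$.

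It remains to choose the curve. If $d=\dim M$ is zero, take the constant map from $\mathbb A^1$. Otherwise shrink $M$ around $m_0$ so that there is an étale map $t:M\to\mathbb A^d$. The closure of $t(M\setminus U)$ has dimension less than $d$, so some line $\ell$ through $t(m_0)$ is not contained in it. Let $C$ be the connected component of $t^{-1}(\ell)$ through $m_0$. It is a smooth irreducible curve with open image in $\ell$, so it meets $U$. ∎

**Remark.** Characteristic $0$ was used only in (C), and it is needed. In characteristic $p$, the finite flat family $y^p=t$ over the $t$-line satisfies (1)–(3) at $t=0$ but has no smooth fibre. Here $d/dt$ does not extend to $K(t^{1/p})$.

## 4. Further consequences

### Stacks and the dimension bound

**Corollary 3** ([FM, Proposition 3.2]). *Theorem 1 holds when $Y$ and $M$ are Deligne–Mumford stacks.*

*Proof.* Replace $M$ by a smooth connected affine étale neighbourhood of $m_0$. This is harmless, since smoothness is étale local and étale maps are open. Let $g:Y_1\to Y$ be an étale atlas.

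Let $z$ be a point of $Y$ over $\eta$. By properness its closure meets $X$, so there is a closed point $x_1\in Y_1$ over $\overline{\{z\}}\cap X$. Generizations lift along $g$, so some $z_1\in g^{-1}(z)$ specializes to $x_1$. The lci property, $T^1$ and $\kappa$ are compatible with étale pullback. Lemma 2 does not require properness, so it shows that $\pi\circ g$ is smooth at $z_1$. Hence $\pi$ is smooth at $z$, and we conclude as before. ∎

The next statement contains the dimension bound of [FM, Proposition 3.3], and does not require $X$ to be lci everywhere.

**Corollary 4.** *Let $\pi:Y\to M$ be a flat proper map of schemes, with $M$ irreducible and smooth at $m_0$. Let $B\subset X$ be a closed set outside which $X$ is lci and $\kappa$ is surjective. Then the singular locus of the general fibre has dimension at most $\dim B$.*

*Proof.* Let $Z$ be the union of the irreducible components of $\Sigma$ that dominate $M$. For general $m$, the singular locus of $Y_m$ is $Z_m$. Lemma 2, applied to the generic points of $Z$, gives $Z_{m_0}\subset B$. The fibre dimension of the proper map $Z\to M$ is upper semicontinuous on $M$. So $\dim Z_m\le\dim B$ for all $m$ near $m_0$. ∎

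### Singular bases

Let $M$ be integral of dimension $d$. Its *Nash blow-up* $M'\to M$ is the closure of the smooth locus of $M$ in the Grassmann scheme of rank $d$ locally free quotients of $\Omega_M$. It is integral and birational to $M$. A closed point $m'\in M'$ over $m_0$ determines a $d$-dimensional subspace $W\subset T_{m_0}M$, called a *limit of tangent spaces* (see [LT]). If $M$ is smooth at $m_0$, the only such limit is $T_{m_0}M$.

**Theorem 5.** *Let $\pi:Y\to M$ be flat and proper, with $M$ integral and $X$ lci. Suppose that $\kappa$ maps $W\otimes\mathcal O_X$ onto $T^1_X$ for some limit of tangent spaces $W\subset T_{m_0}M$. Then $\pi$ is smooth over a nonempty open subset of $M$.*

*Proof.* Assume $M=\operatorname{Spec}R$, and put $k=\operatorname{Frac}R$. Let $m'\in M'$ correspond to $W$. Choose an affine neighbourhood $\operatorname{Spec}R'$ of $m'$ on which the tautological quotient is free. Then $R\subset R'\subset k$. The components of the quotient map $\Omega_{R/K}\otimes_RR'\to (R')^d$ are derivations $D_1,\dots,D_d:R\to R'$, whose values at $m'$ form a basis of $W$.

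The proper family $Y'=Y\times_M\operatorname{Spec}R'$ over $\operatorname{Spec}R'$ has the same generic fibre as $Y$, and its fibre over $m'$ is $X$. So any point $z$ of the generic fibre specializes in $Y'$ to a closed point $x'=(x,m')$ with $x\in X$. In particular, $z$ specializes to $x$ in $Y$.

Choose $L$, $a$ and $F\in R[y]^r$ as in Lemma 2; Step 1 did not use smoothness of $M$. By (A) and the hypothesis on $W$, the vectors $\partial_jF$ and $F^{D_i}$ in $R'[y]^r$ have values at $x'$ that span $K^r$. As in Step 2, their values at $z$ span $L^r$. Each $D_i$ extends to $k$ and then to $L$, so Step 3 shows that $\pi$ is smooth at $z$. Thus the open set $M\setminus\pi(\Sigma)$ contains $\eta$. ∎

**Example.** Let $M$ be the cusp $w^2=u^3$, let $m_0$ be the origin, and let $Y\to M$ be the double cover $y^2=u$. The limit tangent line is spanned by $\partial/\partial u$. Its class generates $T^1_X\cong K$, so Theorem 5 applies. The total space $Y$ has two components meeting over $m_0$, so it is singular. After normalizing the base by $(u,w)=(s^2,s^3)$, the family becomes $y^2=s^2$. This still has singular total space, and its Kodaira–Spencer map at $s=0$ is zero. So Theorem 1 applies neither to $M$ nor to its resolution.

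## References

[BLR] S. Bosch, W. Lütkebohmert, M. Raynaud, *Néron Models*, Springer, 1990.

[FM] B. Fantechi, R. M. Miró-Roig, *Smoothings of lci proper schemes*, arXiv:2508.04343.

[H] R. Hartshorne, *Deformation Theory*, Graduate Texts in Mathematics 257, Springer, 2010.

[I] L. Illusie, *Complexe cotangent et déformations I*, Lecture Notes in Mathematics 239, Springer, 1971.

[K] S. L. Kleiman, *Bertini and his two fundamental theorems*, arXiv:alg-geom/9704018.

[LT] Lê Dũng Tráng, B. Teissier, *Limites d'espaces tangents en géométrie analytique*, Comment. Math. Helv. 63 (1988), 540–578.

[N] A. Nobile, *From formal smoothings to geometric smoothings*, arXiv:2211.14089.

[Te] A. Tenie, *Global smoothing of singular Fano and Calabi–Yau varieties*, arXiv:2602.07615.

[Tz] N. Tziolas, *Smoothings of schemes with non-isolated singularities*, arXiv:0808.0436.
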